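\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}

\def \Z {{\mathbb{Z}}}
\def \C {\mathcal{C}}
\def \M {\mathcal{M}}
\def \V {\mathcal{V}}
\def \ord {{\rm ord}}
\def \md#1{{\:({\rm mod}\ #1)}}

\title{\bf A short proof of the Bryant--Horsley theorem\\ on parallel classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bryant and Horsley found infinitely many orders congruent to $3\md 6$ for which some Steiner
triple system has no parallel class. We give a short, self-contained proof of their theorem.
\end{abstract}

A family of $3$-subsets ({\em triples}) of a set of $v$ {\em points} is a {\em Steiner triple
system} of order $v$ if it covers every pair of points exactly once. By a theorem of Kirkman
\cite{Kir}, the possible orders are those congruent to $1$ or $3\md 6$. The system of order $7$ is
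the {\em Fano plane}. Its triples are called {\em lines}, and any two of them meet.

A {\em parallel class} is a set of triples of the system that covers every point exactly once.
Almost all systems of order $3\md 6$ have one \cite{Kwa}, but it has been conjectured that each such
order from $15$ onwards also admits a system with none (see \cite{ColRos}). Examples were known only
for orders $15$ and $21$ until Bryant and Horsley \cite{BryHor} proved Theorem~\ref{mainthm} below.

In this note we simplify their proof. The underlying ideas remain theirs: take a system of the kind
introduced by Schreiber \cite{Sch} and Wilson \cite{Wil}, built from the zero-sum triples of an
abelian group and two infinite points, alter a Fano subplane, and add up the points of a supposed
parallel class. We take the group to be cyclic, as Bryant, Colbourn, Horsley and Wanless
\cite{BCHW} did in bounding the number of disjoint parallel classes. The sign function we use is a
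form of the colourings in \cite{BryHor,BCHW}. It amounts to a partition of the nonzero residues into
sets $\{\pm g,\pm 2g\}$, and such partitions are also known in coding theory (see \cite{Mom}).

The proof in \cite{BryHor} describes the cycles in the graph of pairs missed by the zero-sum
triples, colours its edges using compatible representatives for orbits in a product of prime
fields, and then treats the possible parallel classes case by case. We need none of these steps.
We allow a zero-sum triple to have a repeated entry, and let an infinite point stand for the extra
copy. This single rule gives every triple outside the Fano plane, and one equation,
(\ref{sum}) below, then excludes all parallel classes. The signs come from doubling the pairs
$\{g,-g\}$, so the symmetry that has to be arranged in \cite{BryHor} is automatic.

We write $\ord_p(-2)$ for the order of $-2$ in the multiplicative group modulo an odd prime $p$.

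\begin{theorem}[Bryant and Horsley \cite{BryHor}]\label{mainthm}
Let $\V$ consist of the positive integers $v\equiv 27\md{30}$ such that $4$ divides $\ord_p(-2)$
whenever $p$ is a prime dividing $v-2$. The set $\V$ is infinite, and every $v\in\V$ is the order of
a Steiner triple system with no parallel class.
\end{theorem}

\begin{proof}
Since $\ord_5(-2)=4$, we have $25^t+2\in\V$ for all $t\geq 1$, so $\V$ is infinite. Fix $v\in\V$ and
let $G=\Z_{v-2}$. As $|G|\equiv 25\md{30}$, multiplication by $2$ and by $3$ are bijections of $G$,
and $K=\{x\in G:5x=0\}$ is a subgroup of order $5$.

Doubling permutes the pairs $\{g,-g\}$ with $g\neq 0$. If $\{g,-g\}$ lies in a cycle of length
$\ell$, then $2^\ell g=\pm g$, so $(-2)^{2\ell}g=g$. Taking a prime $p$ that divides the order of
$g$ in $G$, we get $4\mid\ord_p(-2)\mid 2\ell$. Thus every cycle has even length, and we can label
its pairs alternately with $1$ and $-1$. Let $\chi(g)$ be the label of $\{g,-g\}$, and put
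$\chi(0)=0$. Then, for all $g\in G$,
\[
\chi(-g)=\chi(g)\qquad\text{and}\qquad\chi(-2g)=-\chi(g).
\]

Our system has point set $G\cup\{\infty_1,\infty_{-1}\}$. Choose a nonzero $k\in K$, and place on
$F=K\cup\{\infty_1,\infty_{-1}\}$ a Fano plane in which $\{k,\infty_1,\infty_{-1}\}$ is a line. The
other triples, which we call {\em outer}, come from the set $\M$ of multisets $[x,y,z]$ of elements
of $G$, not all in $K$, with $x+y+z=0$. A member of $\M$ with distinct entries is kept as it is. Any
other member is $[x,x,-2x]$ with $x\notin K$ and $-2x\neq x$. In it we replace one copy of $x$ by
$\infty_{\chi(5x)}$, and say that this point {\em stands for} $x$ in the resulting triple.

This is a Steiner triple system. Indeed, a member of $\M$ has at most one entry in $K$, and none if
it has a repeated entry, so the pairs inside $F$ are covered only by the lines. Distinct $x,y\in G$,
not both in $K$, lie together only in the triple that comes from $[x,y,-x-y]$. Finally, each
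$x\in G\setminus K$ lies in exactly two members of $\M$ with a repeated entry, namely $[x,x,-2x]$
and $[y,y,x]$ where $x=-2y$. Since $\chi(5x)=-\chi(5y)$, one of them receives $\infty_1$ and the
other $\infty_{-1}$.

Suppose that $\C$ is a parallel class. It contains at most one line. Let $s\in K$ be the sum of the
finite points on that line, with $s=0$ if there is no such line. For $i=\pm1$, let $x_i$ be the
element that $\infty_i$ stands for if its triple in $\C$ is outer, and let $x_i=0$ otherwise. Thus
$\chi(5x_i)$ is $i$ in the first case and $0$ in the second. The finite points of the outer triples
of $\C$ sum to $-x_1-x_{-1}$, and the elements of $G$ sum to $0$ because $|G|$ is odd. Hence
\begin{equation}\label{sum}
x_1+x_{-1}=s.
\end{equation}
Multiplying by $5$ gives $5x_1=-5x_{-1}$, and so
\[
0\leq\chi(5x_1)=\chi(5x_{-1})\leq 0.
\]
Therefore neither infinite point lies in an outer triple of $\C$. So $x_1=x_{-1}=0$, and the one
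line in $\C$ is $\{k,\infty_1,\infty_{-1}\}$. Now (\ref{sum}) says that $0=k$, a contradiction.
\end{proof}

\end{document}
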